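# Conjugation by the R-matrix preserves Drinfeld's subalgebra: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini and Halbout proved that conjugation by the R-matrix of a quasitriangular quantized enveloping algebra $H$ preserves the tensor square of Drinfeld's subalgebra $H'$. It therefore induces a braiding on the dual formal Poisson group. We give a short proof with no combinatorics. Membership in $H'$ is tested on the tensor powers of the subalgebra $B=k[[h]]+hH$, and every element of $1+hH^{\otimes2}$ normalizes $B\otimes B$. The same subalgebra gives a one-paragraph proof of the theorem of Enriquez and Halbout that $h\log R$ lies in the tensor square of $H'$.

## 1. Statement and earlier work

Let $k$ be a field and $O=k[[h]]$. An $O$-module is *topologically free* if it is isomorphic to some $V[[h]]$. Equivalently, it is torsion-free and $h$-adically separated and complete. The symbol $\otimes$ denotes the $h$-adically completed tensor product.

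Let $H$ be a topologically free Hopf algebra over $O$. Write $\Delta^n\colon H\to H^{\otimes n}$ for the iterated coproduct, with $\Delta^0=\epsilon$ and $\Delta^1=\mathrm{id}$. Following Drinfeld [Dr], put
$$\delta_n=(\mathrm{id}-\epsilon)^{\otimes n}\circ\Delta^n,\qquad H'=\{a\in H:\ \delta_n(a)\in h^nH^{\otimes n}\text{ for all }n\ge0\}.$$
As in [GH], $H'$ carries the topology induced from $H$. Its completed tensor power $H'^{\,\bar\otimes n}$ is the closed span in $H^{\otimes n}$ of the tensors $a_1\otimes\cdots\otimes a_n$ with all $a_i\in H'$.

The pair $(H,R)$ is *quasitriangular* if $R\in H\otimes H$ is invertible and
$$R\,\Delta(a)R^{-1}=\Delta^{\rm op}(a),\qquad(\Delta\otimes\mathrm{id})R=R_{13}R_{23},\qquad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}.\tag{1}$$
A *braiding* of a Hopf algebra [Re] is an algebra automorphism $\mathfrak R$ of its tensor square such that
$$\begin{gathered}\mathfrak R\,\Delta=\Delta^{\rm op},\\ (\Delta\otimes\mathrm{id})\mathfrak R=\mathfrak R_{13}\mathfrak R_{23}(\Delta\otimes\mathrm{id}),\qquad(\mathrm{id}\otimes\Delta)\mathfrak R=\mathfrak R_{13}\mathfrak R_{12}(\mathrm{id}\otimes\Delta).\end{gathered}\tag{2}$$
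It must also differ from the flip $\sigma$, unless the Hopf algebra is just the ground ring. A braiding of a Poisson Hopf algebra must preserve the bracket.

The main results of [GH] are the following.

**Theorem A** ([GH, Théorème 2.1]). *Let $(H,R)$ be a topologically free quasitriangular Hopf algebra with $R\equiv1\pmod h$. Then $\operatorname{Ad}(R)\colon x\mapsto RxR^{-1}$ restricts to an automorphism of $(H\otimes H)'=H'\bar\otimes H'$. This restriction is a braiding of the topological Hopf algebra $H'$.*

**Corollary B** ([GH, Théorème 2.2]). *Let $\mathfrak g$ be a finite-dimensional quasitriangular Lie bialgebra in characteristic zero. Then the Poisson Hopf algebra $F[[\mathfrak g^*]]=U(\mathfrak g^*)^*$ is braided. Moreover, it has a braided quantization whose braiding specializes to that of $F[[\mathfrak g^*]]$.*

The condition $R\equiv1\pmod h$ is tacit in [GH]. It is not printed in Théorème 2.1, but the proof uses it from the case $i=0$ of Proposition 3.4 onwards. Section 6 shows that it is automatic for quantized enveloping algebras and that the statement is false without it.

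### Earlier proofs

Reshetikhin [Re] treated $\mathfrak{sl}_2$, and Gavarini [G1, G2] treated Kac–Moody algebras of finite and affine type. I know two proofs that cover all quasitriangular quantized enveloping algebras.

* Gavarini and Halbout [GH, §3] expand $\delta_n(RxR^{-1})$ order by order in $h$. They sort the terms by the tensor positions involved and cancel them with binomial identities, in three cases.
* Enriquez and Halbout [EH] first prove that $h\log R\in H'\bar\otimes H'$. They estimate the valuation of an alternating sum of Campbell–Hausdorff series in a multigraded universal Lie algebra, using an edge count for connected bipartite graphs. They then exponentiate the adjoint action.

At the classical level there is also the geometric construction of Weinstein and Xu [WX]. Enriquez, Gavarini and Halbout [EGH] show that it gives the same braiding, and they add a cohomological construction. These classical constructions do not give Theorem A.

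### What is new

The contribution is the argument of Section 2, which replaces all of [GH, §3]. Both earlier proofs estimate the maps $\delta_n$. These are not multiplicative, so cancellations have to be tracked. We use the algebra homomorphisms $\Delta^n$ and put the divisibility conditions into a subalgebra of the target. The factors $R_{ij}$ can then be treated one at a time, using only $R\equiv1\pmod h$.

Section 3 proves the equality $(H\otimes H)'=H'\bar\otimes H'$, which [GH] uses without proof. Our proof of Theorem A is thus self-contained, and it works in any characteristic. Section 4 deduces Corollary B from the same two background theorems as [GH]. Section 5 reproves the theorem of [EH] in the generality of Theorem A.

## 2. The argument

Let $J=\ker\epsilon$, so that $H=O1\oplus J$. Consider the subalgebra
$$B=O1+hH=O1\oplus hJ.$$
For $\Sigma\subseteq\{1,\dots,n\}$, let $J_\Sigma\subseteq H^{\otimes n}$ be the tensor product with $J$ in the positions of $\Sigma$ and $O1$ elsewhere. Then
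$$H^{\otimes n}=\bigoplus_\Sigma J_\Sigma,\qquad B^{\otimes n}=\bigoplus_\Sigma h^{|\Sigma|}J_\Sigma.\tag{3}$$
So $B^{\otimes n}$ is a closed subalgebra of $H^{\otimes n}$. It is topologically generated over $O$ by the elements $h\,a^{(l)}$, where $a^{(l)}$ denotes $a\in H$ placed in position $l$.

Write $\Delta^{p,q}=\Delta^p\otimes\Delta^q$. This is an algebra homomorphism $H\otimes H\to H^{\otimes(p+q)}$.

**Lemma 1.**

(a) *An element $a\in H$ lies in $H'$ if and only if $\Delta^n(a)\in B^{\otimes n}$ for all $n\ge0$.*

(b) *An element $x\in H\otimes H$ lies in $(H\otimes H)'$ if and only if $\Delta^{p,q}(x)\in B^{\otimes(p+q)}$ for all $p,q\ge0$.*

*Proof.* (a) By the counit axiom, the $J_\Sigma$-component of $\Delta^n(a)$ is $\delta_{|\Sigma|}(a)$, placed in the positions of $\Sigma$. Now use (3).

(b) Let $\tilde\Delta$ be the coproduct of $H\otimes H$, and let $C=O1+h(H\otimes H)$. By (a) applied to $H\otimes H$, we have $x\in(H\otimes H)'$ if and only if $\tilde\Delta^n(x)\in C^{\otimes n}$ for all $n$.

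The "if" part follows because $\tilde\Delta^n$ is $\Delta^{n,n}$ followed by a permutation of the factors, and $B\otimes B\subseteq C$. The "only if" part follows because
$$\Delta^{p,q}=\big((\mathrm{id}\otimes\epsilon)^{\otimes p}\otimes(\epsilon\otimes\mathrm{id})^{\otimes q}\big)\circ\tilde\Delta^{p+q},$$
and both $\mathrm{id}\otimes\epsilon$ and $\epsilon\otimes\mathrm{id}$ map $C$ into $B$. ∎

**Lemma 2.** *If $T\in1+hH^{\otimes2}$ and $1\le i<j\le n$, then $T_{ij}$ normalizes $B^{\otimes n}$.*

*Proof.* A generator $h\,a^{(l)}$ commutes with $T_{ij}$ if $l\notin\{i,j\}$. If $l\in\{i,j\}$, then
$$T_{ij}\,(h\,a^{(l)})\,T_{ij}^{-1}\ \in\ h\,a^{(l)}+h^2(H\otimes H)_{ij}\ \subseteq\ B^{\otimes n}.$$
So conjugation by $T_{ij}$ maps $B^{\otimes n}$ into itself. The same applies to $T^{-1}$. ∎

**Proposition 3.** *Under the hypotheses of Theorem A, $R$ normalizes $(H\otimes H)'$.*

*Proof.* Iterating the last two identities in (1) shows that $\Delta^{p,q}(R)$ is a product of elements $R_{ij}$ with $i\le p<j$. If $p=0$ or $q=0$ the product is empty: by (1), $(\epsilon\otimes\mathrm{id})R$ and $(\mathrm{id}\otimes\epsilon)R$ are invertible idempotents, hence equal to $1$.

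By Lemma 2, $\Delta^{p,q}(R)$ normalizes $B^{\otimes(p+q)}$. For $x\in(H\otimes H)'$, Lemma 1(b) therefore gives
$$\Delta^{p,q}(R^{\pm1}xR^{\mp1})=\Delta^{p,q}(R)^{\pm1}\;\Delta^{p,q}(x)\;\Delta^{p,q}(R)^{\mp1}\in B^{\otimes(p+q)}$$
for all $p,q$. By Lemma 1(b) again, $R^{\pm1}xR^{\mp1}\in(H\otimes H)'$. ∎

## 3. The tensor square and the braiding axioms

The next lemma does not involve $R$. For quantized enveloping algebras it is standard; see [Ga, Theorem 1.6] and [EH, Proposition 2.1]. The extension to general $H$ is noted in [Ga2, §3]. We include a proof for completeness.

**Lemma 4.** *For every topologically free Hopf algebra $H$, we have $(H\otimes H)'=H'\bar\otimes H'$.*

*Proof.* By Lemma 1, $(H\otimes H)'$ is closed and contains $a\otimes b$ for all $a,b\in H'$. This gives the inclusion $\supseteq$.

For the converse, let $\Phi$ be the set of linear forms
$$h^{-p}f\circ\delta_p\colon H[h^{-1}]\to k((h)),\qquad p\ge0,\quad f\in\operatorname{Hom}_O(H^{\otimes p},O).$$
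An element $a\in H[h^{-1}]$ lies in $H'$ exactly when $\varphi(a)\in O$ for all $\varphi\in\Phi$. Indeed, coordinate forms detect divisibility by $h^p$, and the cases $p=0,1$ force $a\in H$.

Let $x\in(H\otimes H)'$. By Lemma 1(b) and (3), $(\delta_p\otimes\delta_q)(x)$ is divisible by $h^{p+q}$. Hence $(\varphi\otimes\psi)(x)\in O$ for all $\varphi,\psi\in\Phi$. That is,
$$(\mathrm{id}\otimes\psi)(x)\in H'\qquad\text{for all }\psi\in\Phi.\tag{4}$$

Fix $m$ and put $L=H'+h^mH$. Since $h^mH\subseteq L\subseteq H$, the module $L$ is topologically free. Choose a topological basis $(e_i)$ of $L$ and write
$$x=\sum_i e_i\otimes b_i,\qquad b_i\in h^{-m}H,\quad b_i\to0.$$
By (4), $\sum_i\psi(b_i)e_i\in L$, so $\psi(b_i)\in O$ for every $i$ and every $\psi\in\Phi$. Thus $b_i\in H'$.

Each $e_i$ lies in $H'+h^mH$, and all but finitely many $b_i$ lie in $h^mH$. So $x$ is congruent modulo $h^m(H\otimes H)$ to a finite sum of tensors $a\otimes b$ with $a,b\in H'$. As $m$ is arbitrary, $x\in H'\bar\otimes H'$. ∎

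**Proof of Theorem A.** By Lemma 1(a), $H'$ is a closed subalgebra of $H$. It is stable under the antipode, because the antipode preserves $B$ and reverses coproducts. Since $\Delta^{p,q}\Delta=\Delta^{p+q}$, Lemmas 1 and 4 give $\Delta(H')\subseteq H'\bar\otimes H'$. So $H'$ is a topological Hopf algebra.

By Proposition 3 and Lemma 4, $\mathfrak R=\operatorname{Ad}(R)$ restricts to an automorphism of $H'\bar\otimes H'$. The identities (2) hold for $H$ by (1). By continuity, all the maps in (2) restrict to the completed tensor powers of $H'$, so (2) holds for $H'$.

Finally, for $a\in H'$,
$$(\epsilon\otimes\mathrm{id})\,\mathfrak R(a\otimes1)=\epsilon(a)1,\qquad(\epsilon\otimes\mathrm{id})\,\sigma(a\otimes1)=a.\tag{5}$$
So $\mathfrak R\neq\sigma$ unless $H'=O1$. ∎

## 4. The classical limit

Let $\operatorname{char}k=0$ and let $\mathfrak g$ be a finite-dimensional Lie bialgebra. A *quantization* of $\mathfrak g$ is a topologically free Hopf algebra $H$ with $H/hH\cong U(\mathfrak g)$ as a co-Poisson Hopf algebra. As in [GH], we use two published theorems.

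* **Existence of quantizations** [EK]. If $(\mathfrak g,r)$ is quasitriangular, it has a quasitriangular quantization $(H,R)$ with $R\equiv1+hr\pmod{h^2}$.
* **Quantum duality** ([Dr, §7]; [Ga, Theorem 1.6]). If $H$ quantizes $\mathfrak g$, then $H'/hH'\cong F[[\mathfrak g^*]]$ as topological Poisson Hopf algebras, where the bracket on the left is induced by $h^{-1}[a,b]$. This identification is compatible with completed tensor products.

**Proof of Corollary B.** Take $(H,R)$ from the first theorem. By the second theorem and Theorem A, $(H',\mathfrak R)$ is a braided quantization of $F[[\mathfrak g^*]]$.

Reducing $\mathfrak R$ modulo $h(H'\bar\otimes H')$ gives an algebra automorphism $\mathfrak R_0$ of the completed tensor square of $F[[\mathfrak g^*]]$. It preserves the maximal ideal, so it is continuous, and it satisfies (2). It is Poisson because the $O$-algebra automorphism $\mathfrak R$ preserves the operation $h^{-1}[\,\cdot\,,\cdot\,]$. By the reduction of (5), it differs from the flip when $\mathfrak g\ne0$. ∎

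## 5. The theorem of Enriquez and Halbout

The following result was not used above. For quantized enveloping algebras it is the main theorem of [EH].

**Theorem C.** *Let $(H,R)$ be as in Theorem A, with $\operatorname{char}k=0$, and let $\mathfrak m=H'\cap J$. Then $h\log R\in\mathfrak m\,\bar\otimes\,\mathfrak m$.*

*Proof.* Since $[B,B]\subseteq h^2H\subseteq hB$, the algebra $B$ is commutative modulo $hB$. Hence $[B^{\otimes n},B^{\otimes n}]\subseteq hB^{\otimes n}$, and
$$\mathfrak L_n=\{z\in hH^{\otimes n}:\ hz\in B^{\otimes n}\}$$
is a closed Lie subalgebra of $hH^{\otimes n}$. It contains each $\log R_{ij}$, because $h\log R_{ij}\in h^2(H\otimes H)_{ij}$. The Campbell–Hausdorff series converges $h$-adically on $hH^{\otimes n}$, so $\mathfrak L_n$ contains the logarithm of any product of the $R_{ij}$. Thus
$$\Delta^{p,q}(h\log R)=h\log\Delta^{p,q}(R)\in B^{\otimes(p+q)}.$$
By Lemmas 1 and 4, $h\log R\in H'\bar\otimes H'$. This element is killed by $\epsilon\otimes\mathrm{id}$ and $\mathrm{id}\otimes\epsilon$. It is therefore fixed by $(\mathrm{id}-\epsilon)^{\otimes2}$, which maps $H'\bar\otimes H'$ into $\mathfrak m\,\bar\otimes\,\mathfrak m$. ∎

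## 6. Remarks on the hypotheses

These remarks explain why the formulation of Theorem A loses nothing from [GH]. They are not part of its proof.

**The condition $R\equiv1$ is automatic when $H/hH=U(\mathfrak g)$.** The reduction of $R$ is a unit of $U(\mathfrak g\oplus\mathfrak g)$. By the Poincaré–Birkhoff–Witt theorem it is a nonzero scalar $c$. Then (1) gives $c=c^2$, so $c=1$.

**The condition cannot be dropped for general $H$.** Let $\operatorname{char}k=0$, and let $A$ be generated by $g,x,y,t$ with relations
$$g^2=1,\quad x^2=y^2=xy+yx=0,\quad gx=-xg,\quad gy=-yg,$$
$$[t,g]=0,\quad[t,x]=x,\quad[t,y]=-y.$$
Make $g$ grouplike and $t$ primitive, and set $\Delta z=z\otimes1+g\otimes z$ for $z=x,y$. This Hopf algebra is the enveloping algebra of a Lie superalgebra with its parity operator $g$ adjoined. It has the basis $t^ng^ax^by^c$ with $n\ge0$ and $a,b,c\in\{0,1\}$. Put
$$P=\tfrac12(1\otimes1+g\otimes1+1\otimes g-g\otimes g),\qquad u=xg\otimes y,\qquad R=P(1+u).$$

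We have $P^2=1$, and for $z=x,y$,
$$P(z\otimes1)P=z\otimes g,\qquad P(1\otimes z)P=g\otimes z.$$
So $P$, the usual R-matrix of $k[\mathbb Z/2]$, satisfies (1) on $A$. The element $u$ has square zero and commutes with $\Delta(A)$, so $R$ is invertible and satisfies the first identity in (1). With $w=xg\otimes g\otimes y$, the other two identities follow from
$$(\Delta\otimes\mathrm{id})u=w+u_{23},\qquad(\mathrm{id}\otimes\Delta)u=w+u_{12},$$
$$P_{23}u_{13}P_{23}=P_{12}u_{13}P_{12}=w,\qquad wu_{23}=wu_{12}=0.$$

Thus $H=A[[h]]$ is quasitriangular, and $ht\in H'$. However,
$$R\,(ht\otimes1)\,R^{-1}=ht\otimes1-h\,x\otimes gy.$$
The $J\otimes J$-component of this element is not divisible by $h^2$, so the element is not in $H'\bar\otimes H'$.

**The topology on $H'$ matters.** We used the induced topology, in agreement with [GH, §1.5] and with the identification of the tensor square with $(H\otimes H)'$ in [GH, §3]. Completing only with respect to the submodules $h^nH'$ would not even make $H'$ a coalgebra. For example, let $H=k[t][[h]]$ with $t$ primitive and $\operatorname{char}k=0$. Then $H'=k[[h,X]]$ with $X=ht$. The coproduct of $(1-X)^{-1}$ reduces to $(1-X-Y)^{-1}$, which is not in the algebraic tensor product of $k[[X]]$ and $k[[Y]]$.
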